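\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title[A short proof of 2D uniqueness for the order tensor system]
{A Short Proof of 2D Uniqueness in the\\ Order Tensor Liquid Crystal Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{DA} De Anna proved that weak solutions of the corotational Q-tensor system in the plane are unique, by a Littlewood--Paley analysis in $\dot H^{-1/2}$. We give an elementary proof of this theorem. Following Li, Titi and Xin, we measure the difference of two solutions in $H^{-1}\times L^2$. An algebraic identity removes the top order coupling exactly, and Ladyzhenskaya's inequality controls all the other terms at once, with no uniform bound on the order tensor. We also reprove the propagation of $H^s$ regularity, for every $s>0$, by a linear Gronwall inequality.
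\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Liquid Crystals and the Order Tensor}
A nematic liquid crystal flows like a liquid, while its elongated molecules tend to point in a common direction. The Landau--de Gennes theory records this local alignment in a symmetric traceless $3\times3$ matrix $Q$, the order tensor, which vanishes in the isotropic phase. The flow carries and rotates $Q$, and the distortions of $Q$ exert a stress on the flow. Beris and Edwards \cite{BE} proposed a system for this interaction.

\subsection{The Q-Tensor System}
We consider its corotational version on $\RR_+\times\RR^2$:
\begin{equation}\label{system}
\begin{cases}
\;\partial_tQ+u\cdot\nabla Q-[\Omega(u),Q]=\Gamma\big(L\Delta Q+P(Q)\big),\\
\;\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\Pi
   =L\Div\big\{[Q,\Delta Q]-\nabla Q\odot\nabla Q\big\},\\
\;\Div u=0,\\
\;(u,Q)|_{t=0}=(u_0,Q_0).
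\end{cases}
\end{equation}
The velocity $u$ takes values in $\RR^3$, the scalar $\Pi$ is the pressure, and $\partial_3=0$. We write $[A,B]=AB-BA$ and use the conventions
\begin{gather*}
(\nabla u)_{ij}=\partial_ju_i,\qquad
\Omega(u)=\tfrac12\big(\nabla u-(\nabla u)^{\mathrm t}\big),\\
(\Div A)_i=\sum_j\partial_jA_{ij},\qquad
(\nabla A\odot\nabla B)_{ij}=\tr(\partial_iA\,\partial_jB).
\end{gather*}
The bulk force is
\[
P(Q)=-aQ+b\Big(Q^2-\tr(Q^2)\frac{\Id}{3}\Big)-c\tr(Q^2)Q .
\]
The constants $\nu,\Gamma,L,c$ are positive, and $a,b$ are real.

\begin{definition}\label{def}
Let $u_0\in L^2$ be divergence free and let $Q_0\in H^1$ be symmetric. A weak solution is a pair $(u,Q)$, with $Q$ symmetric, such that for every $T>0$
\[
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad
Q\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2),
\]
and \eqref{system} holds in the sense of distributions, the momentum equation being tested against divergence-free fields.
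\end{definition}

This class contains the weak solutions of \cite{DA}. No energy inequality is assumed. The constraint $\tr Q=0$ plays no role below, and the symmetry of $Q$ already follows from that of $Q_0$ (Remark \ref{rem_sym}).

\subsection{Some Developments in the Theory}
In \cite{PZ}, Paicu and Zarnescu construct global weak solutions. In dimension two they also propagate $H^s$ regularity for $s>1$ and prove weak-strong uniqueness.

\smallskip\noindent
In \cite{DA}, De Anna proves that weak solutions are unique and extends the propagation of regularity to all $s>0$. His uniqueness proof first places the difference of two solutions in $\dot H^{-1/2}$. It then uses product laws in homogeneous Sobolev spaces, and a dyadic decomposition with commutator estimates for the two coupling terms.

\smallskip\noindent
In \cite{DAZ}, De Anna and Zarnescu extend uniqueness to the system with flow alignment, which we do not consider. They also work in $\dot H^{-1/2}$, and conclude by a double-logarithmic Osgood inequality.

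\smallskip\noindent
In \cite{LTX}, Li, Titi and Xin prove uniqueness for the planar Ericksen--Leslie system by an estimate one derivative below the energy. They test the difference of the momentum equations against $(1-\Delta)^{-1}(u_1-u_2)$, and they point to \cite{LLT} for an earlier use of a similar idea.

\smallskip\noindent
In \cite{LWX}, Liu, Wu and Xu carry this method over to a corotational Q-tensor system with a general elastic energy, for $2\times2$ tensors on the torus. A bound on $Q$ in $L^\infty_{t,x}$ is part of their definition of solution and is used in their uniqueness proof. No such bound holds in Definition \ref{def}, since $H^1(\RR^2)\not\subset L^\infty$.

\subsection{Main Results}
Our main purpose is to give a short proof of the uniqueness theorem of \cite{DA}. We obtain it in the following quantitative form.

\begin{theorem}\label{thm_unique}
Let $(u_1,Q_1)$ and $(u_2,Q_2)$ be weak solutions of \eqref{system}, and set
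\[
\Phi=\|u_1-u_2\|_{H^{-1}}^2+L\|Q_1-Q_2\|_{L^2}^2,\qquad
g=\sum_{i=1,2}\big(|u_i|+|Q_i|+|\nabla Q_i|\big).
\]
Then, for every $t\ge0$, the integral below is finite and
\begin{equation}\label{stability}
\Phi(t)\le\Phi(0)\exp\Big\{C\int_0^t\big(1+\|g(\tau)\|_{L^4}^4\big)\,\dd\tau\Big\},
\end{equation}
where $C$ depends only on the coefficients of the system. In particular, two weak solutions with the same initial data coincide.
\end{theorem}

The norm and the test function are those of \cite{LTX,LWX}, which are the closest works in method and which also rely on a cancellation between the coupling terms. The simplification here comes from identity \eqref{split}. It writes the difference of the antisymmetric stresses as the Laplacian of $[Q_2,Q_1-Q_2]$ plus a lower order term. The Laplacian undoes the operator $(1-\Delta)^{-1}$, and the result cancels against the rotation term. What remains involves the two solutions only through the function $g$, so neither $\|Q_i\|_{L^\infty}$ nor $\nabla u_i$ nor $\Delta Q_i$ appears in the estimate. One pointwise bound then replaces the term-by-term analysis. The proof needs no frequency decomposition and no regularization.

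The second result of \cite{DA} has a short proof as well.

\begin{theorem}\label{thm_reg}
Let $s>0$ and let $(u,Q)$ be a weak solution with $(u_0,Q_0)\in H^s\times H^{1+s}$. Then, for every $T>0$,
\[
\sup_{0\le t\le T}\|(u,\nabla Q)(t)\|_{H^s}^2+\int_0^T\|(u,\nabla Q)\|_{H^{s+1}}^2\,\dd t
\le C_T\big(1+\|(u_0,\nabla Q_0)\|_{H^s}^2\big).
\]
The constant $C_T$ depends only on $s$, $T$, the coefficients, and the norms of $(u,Q)$ listed in Definition \ref{def}.
\end{theorem}

The existence of weak solutions, for which we refer to \cite{PZ,DA}, is neither used nor reproved here.

Section \ref{sec_prel} contains two algebraic identities, and Section \ref{sec_weak} records the time regularity of weak solutions. Sections \ref{sec_diff} and \ref{sec_unique} prove Theorem \ref{thm_unique}. Section \ref{sec_reg} and the appendix concern only Theorem \ref{thm_reg}.

\section{Preliminaries and Notations}\label{sec_prel}

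We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the inner product of $L^2(\RR^2)$. The brackets also stand for the duality between $H^{-1}$ and $H^1$, and $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|$. For matrices, $A:B=\sum_{i,j}A_{ij}B_{ij}$. A repeated index $k$ is summed over $\{1,2\}$. The constants hidden in $\lesssim$ depend only on the coefficients of the system and, where it occurs, on $s$. We put
\[
\kappa=\min\{\nu,\Gamma L\}.
\]
We use the Sobolev embeddings in the plane and Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|f\|_{L^4}^2\lesssim\|f\|\,\|\nabla f\|,\qquad f\in H^1(\RR^2).
\end{equation}

\begin{lemma}\label{lem_alg}
If $S$ and $S'$ are symmetric matrices and $w$ is a vector field, then
\begin{equation}\label{cancel}
[\Omega(w),S]:S'=-[S,S']:\nabla w,\qquad\text{and so}\qquad[\Omega(w),S]:S=0.
\end{equation}
If $Q_1,Q_2\in H^2$ and $R=Q_1-Q_2$, then
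\begin{equation}\label{split}
[Q_1,\Delta Q_1]-[Q_2,\Delta Q_2]=\Delta[Q_2,R]+\partial_k[R,\partial_k(Q_1+Q_2)].
\end{equation}
\end{lemma}

\begin{proof}
By cyclicity of the trace, $[\Omega(w),S]:S'=\tr(\Omega(w)[S,S'])=-[S,S']:\Omega(w)$. Since $[S,S']$ is antisymmetric, we may replace $\Omega(w)$ by $\nabla w$. For \eqref{split}, note that $[Q_i,\Delta Q_i]=\partial_k[Q_i,\partial_kQ_i]$ and that
\begin{align*}
[Q_1,\partial_kQ_1]-[Q_2,\partial_kQ_2]
&=[Q_2,\partial_kR]+[R,\partial_kQ_1]\\
&=\partial_k[Q_2,R]+[R,\partial_k(Q_1+Q_2)].\qedhere
\end{align*}
\end{proof}

Identity \eqref{cancel} is the cancellation behind the energy law in \cite{PZ}. The divergence form of $[Q,\Delta Q]$ is the analogue of the familiar formula $d\times\Delta d=\partial_k(d\times\partial_kd)$.

\section{Weak Solutions}\label{sec_weak}

\begin{lemma}\label{lem_time}
Let $(u,Q)$ be a weak solution and let $T>0$. Then $u$, $Q$ and $\nabla Q$ belong to $L^4((0,T)\times\RR^2)$, and
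\[
\partial_tu\in L^1(0,T;H^{-1}),\qquad\partial_tQ\in L^1(0,T;L^2).
\]
For almost every $t$, the momentum equation may be tested against any divergence-free field in $H^1$. If $Q$ is bounded, both time derivatives are square integrable in time.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lady}. Hence $u\otimes u$, $\nabla Q\odot\nabla Q$ and $u\cdot\nabla Q$ lie in $L^2_tL^2_x$. So does $P(Q)$, because $H^1\subset L^2\cap L^6$. The terms $[Q,\Delta Q]$ and $[\Omega(u),Q]$ lie in $L^1_tL^2_x$, because $Q\in L^2_tH^2_x\subset L^2_tL^\infty_x$, and they lie in $L^2_tL^2_x$ if $Q$ is bounded. This proves the claims on $\partial_tQ$.

Divergence-free test fields are dense among the divergence-free fields of $H^1$. The momentum equation therefore reads
\[
\partial_tu=\mathbb P\Div\big\{\nu\nabla u-u\otimes u+L[Q,\Delta Q]-L\nabla Q\odot\nabla Q\big\},
\]
where the Leray projector $\mathbb P$ is bounded on $H^{-1}$. The claims on $u$ follow.
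\end{proof}

In particular $(u,Q)$ is absolutely continuous in time with values in $H^{-1}\times L^2$, and it takes its initial value in that space.

\section{The Difference Between Two Solutions}\label{sec_diff}

Given two weak solutions, set
\[
w=u_1-u_2,\qquad R=Q_1-Q_2,\qquad v=(1-\Delta)^{-1}w .
\]
The field $v$ is divergence free and $\|v\|_{H^1}=\|w\|_{H^{-1}}$, so $\Phi=\|v\|_{H^1}^2+L\|R\|^2$. We subtract the two systems and use \eqref{split}:
\begin{align}
\partial_tR+u_1\cdot\nabla R-[\Omega(u_1),R]-\Gamma L\Delta R&=[\Omega(w),Q_2]+F,\label{eqR}\\
\partial_tw-\nu\Delta w+\nabla(\Pi_1-\Pi_2)&=\Div\{L\Delta K+L\partial_kB_k-A\},\label{eqw}
\end{align}
where
\begin{align*}
K&=[Q_2,R],\qquad\qquad B_k=[R,\partial_k(Q_1+Q_2)],\\
A&=u_1\otimes w+w\otimes u_2+L\big(\nabla Q_1\odot\nabla R+\nabla R\odot\nabla Q_2\big),\\
F&=\Gamma\big(P(Q_1)-P(Q_2)\big)-w\cdot\nabla Q_2 .
\end{align*}

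\begin{prop}\label{prop_id}
The function $\Phi$ is locally absolutely continuous and, for almost every $t$,
\begin{equation}\label{identity}
\frac12\Phi'+\nu\|\nabla v\|_{H^1}^2+\Gamma L^2\|\nabla R\|^2
=\langle A-LK,\nabla v\rangle+L\langle B_k,\partial_k\nabla v\rangle+L\langle F,R\rangle .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem_time}, $v\in W^{1,1}(0,T;H^1)$ and $R\in W^{1,1}(0,T;L^2)$. Hence $\Phi$ is absolutely continuous, and $\frac12\Phi'=\langle\partial_tw,v\rangle+L\langle\partial_tR,R\rangle$. For almost every $t$ we have $v\in H^3$ and $Q_1,Q_2\in H^2$, hence $K\in H^2$ and $B_k\in H^1$. This justifies the integrations by parts below.

Test \eqref{eqR} against $R$. The transport term vanishes because $\Div u_1=0$. By \eqref{cancel}, $[\Omega(u_1),R]:R=0$ and $[\Omega(w),Q_2]:R=-K:\nabla w$. Thus
\begin{equation}\label{testR}
\langle\partial_tR,R\rangle+\Gamma L\|\nabla R\|^2=-\langle K,\nabla w\rangle+\langle F,R\rangle .
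\end{equation}
Test \eqref{eqw} against $v$. Since $-\Delta v=w-v$, we have $-\langle\Delta K,\nabla v\rangle=\langle K,\nabla w\rangle-\langle K,\nabla v\rangle$. Thus
\begin{equation}\label{testw}
\langle\partial_tw,v\rangle+\nu\|\nabla v\|_{H^1}^2
=L\langle K,\nabla w\rangle+\langle A-LK,\nabla v\rangle+L\langle B_k,\partial_k\nabla v\rangle .
\end{equation}
Multiply \eqref{testR} by $L$ and add \eqref{testw}. The terms $\langle K,\nabla w\rangle$ cancel.
\end{proof}

\section{Uniqueness}\label{sec_unique}

\begin{proof}[Proof of Theorem \ref{thm_unique}]
Let $X=(v,\nabla v,\sqrt L\,R)$. Then $\Phi=\|X\|^2$, and the left-hand side of \eqref{identity} is at least $\frac12\Phi'+\kappa\|\nabla X\|^2$. Since $w=v-\Delta v$ and $P$ is a cubic polynomial, we have pointwise
\[
|A|\lesssim g\big(|X|+|\nabla X|\big),\qquad
|K|+|B_k|\lesssim g|X|,\qquad
|F|\lesssim g|\nabla X|+(1+g^2)|X| .
\]
Every integrand on the right-hand side of \eqref{identity} is therefore bounded by a constant times $g|X||\nabla X|+(1+g^2)|X|^2$. Young's inequality gives
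\[
\Phi'+\kappa\|\nabla X\|^2\lesssim\Phi+\|gX\|^2 .
\]
By H\"older's inequality and \eqref{lady}, $\|gX\|^2\lesssim\|g\|_{L^4}^2\|X\|\,\|\nabla X\|$. Using Young's inequality again, we obtain
\[
\Phi'\lesssim\big(1+\|g\|_{L^4}^4\big)\Phi .
\]
The coefficient is locally integrable by Lemma \ref{lem_time}, and Gronwall's lemma yields \eqref{stability}.
\end{proof}

\begin{remark}\label{rem_sym}
Suppose that only $Q_0$ is known to be symmetric. The transpose $Q^{\mathrm t}$ solves the first equation of \eqref{system} with the same $u$ and the same initial value. The identity $[\Omega(u),Z]:Z=0$ holds for every matrix $Z$. Testing the equation for $Z=Q-Q^{\mathrm t}$ against $Z$ therefore gives $\ddt\|Z\|^2\lesssim(1+\|Q\|_{L^\infty}^2)\|Z\|^2$. As $Q\in L^2(0,T;L^\infty)$, we get $Z=0$.
\end{remark}

\section{Regularity Propagation}\label{sec_reg}

We estimate the weak solution directly, with a truncated Sobolev weight. For $N\ge1$, let $M$ be the Fourier multiplier with symbol
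\[
m(\xi)=\min\{1+|\xi|,N\}^s .
\]
It is self-adjoint and bounded on every $H^\sigma$. We also write $\|f\|_*=\|\hat f\|_{L^{4/3}}$. The next lemma is an elementary variant of the product and commutator estimates of Kato and Ponce \cite{KP}. It is proved in the appendix.

\begin{lemma}\label{lem_M}
For $f,h,Q\in H^1$ and $q\in H^2$, with constants independent of $N$,
\begin{align}
\|f\|_*^2&\lesssim\|f\|\,\|\nabla f\|,\label{M1}\\
\|M(fh)\|&\lesssim\|Mf\|_*\|h\|_*+\|f\|_*\|Mh\|_*,\label{M2}\\
\|M(q\,\partial_kh)-q\,\partial_kMh\|&\lesssim\|M\nabla q\|_*\|h\|_*+\|\nabla q\|_*\|Mh\|_*,\label{M3}\\
\|MP(Q)\|&\lesssim\big(1+\|Q\|_{H^1}^2\big)\|MQ\|_{H^1}.\label{M4}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_reg}]
Set $W=(u,\sqrt L\,\nabla Q)$.

\medskip\noindent\underline{Boundedness of $Q$}

\smallskip\noindent
This step is the known maximum principle (see \cite{GR,LWX}), and it serves only to justify the energy identity below. We have $Q_0\in H^{1+s}\subset L^\infty$. Since $c>0$, there is $\rho>\|Q_0\|_{L^\infty}$ such that $P(S):S\le0$ for all symmetric $S$ with $|S|\ge\rho$. The function $G(S)=\frac12(|S|-\rho)_+^2$ is convex, with Lipschitz gradient $G'(S)=(1-\rho/|S|)_+S$.

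Test the equation for $Q$ against $G'(Q)$, as Lemma \ref{lem_time} allows. The transport term vanishes, and so does the rotation term by \eqref{cancel}. Convexity gives $\langle\Delta Q,G'(Q)\rangle\le0$, and the choice of $\rho$ gives $\langle P(Q),G'(Q)\rangle\le0$. Hence $\int G(Q)\,\dd x$ is nonincreasing. It vanishes at $t=0$, so $|Q|\le\rho$.

\medskip\noindent\underline{The weighted energy identity}

\smallskip\noindent
By Lemma \ref{lem_time}, we now have $MW\in L^2(0,T;H^1)$ and $\partial_tMW\in L^2(0,T;H^{-1})$. These two properties imply that $MW\in C([0,T];L^2)$ and that $\|MW\|^2$ is absolutely continuous, with derivative $2\langle\partial_tMW,MW\rangle$; see \cite[Chapter III, Lemma 1.2]{Temam}. Test the momentum equation against $M^2u$ and the equation for $Q$ against $-LM^2\Delta Q$:
\begin{align*}
\frac12\ddt\|MW\|^2&+\nu\|\nabla Mu\|^2+\Gamma L^2\|\Delta MQ\|^2\\
&=\big\langle M(u\otimes u+L\nabla Q\odot\nabla Q)-LM[Q,\Delta Q],\,\nabla Mu\big\rangle\\
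&\quad+L\big\langle M(u\cdot\nabla Q)-M[\Omega(u),Q]-\Gamma MP(Q),\,\Delta MQ\big\rangle .
\end{align*}
By \eqref{cancel},
\[
\langle[Q,\Delta MQ],\nabla Mu\rangle+\langle[\Omega(Mu),Q],\Delta MQ\rangle=0 .
\]
We may thus replace the two terms $M[Q,\Delta Q]$ and $M[\Omega(u),Q]$ by
\[
M[Q,\Delta Q]-[Q,\Delta MQ]\qquad\text{and}\qquad M[\Omega(u),Q]-[\Omega(Mu),Q].
\]
The entries of these matrices are linear combinations of the commutators in \eqref{M3}, with $q$ an entry of $Q$ and $h$ a component of $W$. Apart from $P(Q)$, the other terms are products of two components of $W$, to which \eqref{M2} applies. Therefore
\[
\frac12\ddt\|MW\|^2+\kappa\|\nabla MW\|^2
\lesssim\big(\|W\|_*\|MW\|_*+\|MP(Q)\|\big)\|\nabla MW\| .
\]

\medskip\noindent\underline{Conclusion}

\smallskip\noindent
Since $m\le2^s$ on the unit ball, $\|MQ\|_{H^1}\lesssim\|Q\|+\|MW\|$. From \eqref{M1}, \eqref{M4} and Young's inequality we get
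\[
\ddt\|MW\|^2+\kappa\|\nabla MW\|^2
\lesssim\big(1+\|Q\|_{H^1}^4+\|W\|^2\|\nabla W\|^2\big)\big(\|Q\|^2+\|MW\|^2\big).
\]
The first factor on the right belongs to $L^1(0,T)$, the norm $\|Q\|$ is bounded on $[0,T]$, and $\|MW(0)\|\lesssim\|W(0)\|_{H^s}$. Gronwall's lemma gives
\[
\sup_{0\le t\le T}\|MW(t)\|^2+\int_0^T\|\nabla MW\|^2\,\dd t\le C_T\big(1+\|W(0)\|_{H^s}^2\big),
\]
with $C_T$ independent of $N$. Letting $N\to\infty$, we conclude by monotone convergence.
\end{proof}

\appendix
\section{Useful tools}

\begin{proof}[Proof of Lemma \ref{lem_M}]
For $1<p<2$, H\"older's inequality with the weight $1+|\xi|$ gives $\|\hat f\|_{L^p}\le C_p\|f\|_{H^1}$. For $p=4/3$, the weight $\lambda+|\xi|$ gives $\|f\|_*\lesssim\lambda^{-1/2}(\lambda\|f\|+\|\nabla f\|)$. The choice $\lambda=\|\nabla f\|/\|f\|$ proves \eqref{M1}.

Write $m(\xi)=\mu(|\xi|)$. The function $\mu$ is nondecreasing and Lipschitz, with $\mu(2r)\le2^s\mu(r)$ and $r\mu'(r)\le s\mu(r)$ almost everywhere. We claim that
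\begin{align}
m(\xi+\eta)&\lesssim m(\xi)+m(\eta),\label{m1}\\
|m(\xi+\eta)-m(\eta)|\,|\eta|&\lesssim|\xi|\big(m(\xi)+m(\eta)\big).\label{m2}
\end{align}
The first inequality holds because $|\xi+\eta|\le2\max\{|\xi|,|\eta|\}$. It implies the second when $|\eta|\le2|\xi|$. When $|\eta|>2|\xi|$, the numbers $|\eta|$ and $|\xi+\eta|$ differ by at most $|\xi|$. Both lie in $[|\eta|/2,2|\eta|]$, where $\mu'\lesssim m(\eta)/|\eta|$, and \eqref{m2} follows.

By \eqref{m1}, the Fourier transform of $M(fh)$ is bounded pointwise by a constant times
\[
(m|\hat f|)*|\hat h|+|\hat f|*(m|\hat h|).
\]
The Fourier transform at $\zeta$ of the commutator in \eqref{M3} is a constant times
\[
\int\big(m(\zeta)-m(\eta)\big)\,\eta_k\,\hat q(\zeta-\eta)\,\hat h(\eta)\,\dd\eta .
\]
By \eqref{m2}, it obeys the same bound with $\nabla q$ in place of $f$. Plancherel's theorem and Young's inequality $L^{4/3}*L^{4/3}\subset L^2$ now give \eqref{M2} and \eqref{M3}.

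In \eqref{M4} the linear term is immediate, and the quadratic terms are covered by \eqref{M2} and \eqref{M1}. For the cubic term, apply \eqref{m1} twice and use $L^{6/5}*L^{6/5}*L^{6/5}\subset L^2$:
\[
\|M(\tr(Q^2)Q)\|\lesssim\|\hat Q\|_{L^{6/5}}^2\|m\hat Q\|_{L^{6/5}}
\lesssim\|Q\|_{H^1}^2\|MQ\|_{H^1}.\qedhere
\]
\end{proof}

\end{document}
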